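\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\gt}{\mathfrak}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\cgo}{{\mathfrak C}({\mathfrak g}_1)}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbk}{\Bbbk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\setlength{\parskip}{3pt plus 3pt}

\title{Commuting varieties of orthogonal symmetric pairs: a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Throughout, $\bbk$ denotes an algebraically closed field of characteristic $0$.
Consider a symmetric pair $(\g,\g_0)$, that is, a reductive algebraic Lie algebra
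with the $\mathbb Z_2$-grading $\g=\g_0\oplus\g_1$ given by an involution $\sigma$.
Its {\it commuting variety\/} is
\[
\cgo=\{(x,y)\in\g_1\times\g_1\mid [x,y]=0\}.
\]
By a theorem of Richardson \cite{R79}, the commuting pairs in $\g$ itself form an
irreducible variety. For $\cgo$ the answer depends on $\sigma$, as Panyushev
discovered \cite{P94}, and the classification was completed by Bulois \cite{B}.

For the series $(\g,\g_0)=(\gt{so}_{n+m},\gt{so}_n\oplus\gt{so}_m)$ with
$1\le n\le m$, irreducibility was established in stages:
\begin{itemize}
\item for $m-n\le 1$, where the pair has maximal rank, in \cite{P94};
\item for $n=1$ in \cite{SY1,P04}, and for $n=2$ in \cite{SY2};
\item for all $n$ and $m$ by Panyushev and Yakimova \cite[Theorem~2.4]{PY},
see also \cite{Y}.
\end{itemize}
The general proof is an induction on the rank, which takes the rank one and maximal
rank theorems as input. It rests on an irreducibility criterion
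\cite[Theorem~1.4]{PY}, obtained by means of sheets and $\gt{sl}_2$-triples. To apply
the criterion, one determines the centralisers of all semisimple elements of $\g_1$
and uses the classification of nilpotent orbits by $ab$-diagrams to show that
$\sigma$-distinguished elements are even.

The purpose of this note is to prove the theorem for all $n$ and $m$ with none of
these ingredients. Beyond linear algebra, we use only basic facts on dimension:
tangent spaces, fibres of morphisms, and Krull's principal ideal theorem.

Here is the idea. In the maximal rank case, Panyushev \cite{P94} bounds the dimension
of every component from below by counting equations; the method is extended in
\cite[Section~3]{PY}. For our series the count gives $mn+n-\binom{m-n}{2}$, which falls
short of the required $mn+n$ as soon as $m-n\ge2$. However, the $\gt{so}_m$-part of the
equation $[x,y]=0$ can be solved directly. It defines the null cone $\cN$ of $m$
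vectors in a $2n$-dimensional symplectic space, which is irreducible. {\it Counting
only the remaining $\binom n2$ equations, inside $\cN$, gives exactly $mn+n$.}
This is the new step. The variety $\cN$ is classical (see \cite[Theorem~9.1]{KS}),
and the matching upper bound is also known (see \cite[Section~3]{P94} and
\cite[Section~2.2]{B}). We prove everything that we need about both.

Section~\ref{upper} contains the upper bound, and Section~\ref{so} finishes the proof.
The later sections are supplements, on which this proof does not depend.
In Section~\ref{crit}, we give a shorter proof of the criterion
\cite[Theorem~1.4]{PY} itself, for arbitrary symmetric pairs. In Section~\ref{red},
the large block of the commutator yields a short proof of the bound
\cite[Proposition~4.4]{PY} on the number of components for
$(\gt{gl}_{n+m},\gt{gl}_n\oplus\gt{gl}_m)$. In Section~\ref{rem}, we deduce that in the
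orthogonal case $\cgo$ is Cohen--Macaulay and its ideal is generated by the entries of
$[x,y]$. The other symmetric pairs treated in \cite{PY} are not discussed.

\section{Conjugacy classes and commuting pairs}\label{upper}

This section contains a single estimate. The use of tangent spaces to
$\mathrm{GL}_N$-conjugacy classes in its proof is modelled on \cite{R67}.

\begin{lm}\label{fibre}
Let $E\subset\gt{gl}_N$ be a subspace on which the form $\tr(xy)$ is non-degenerate.
Then the pairs $(x,y)\in E\times E$ such that $[x,y]=0$ and $x$ has a prescribed
characteristic polynomial form a variety of dimension at most $\dim E$.
\end{lm}

\begin{proof}
By the Jordan normal form, $x$ lies in one of finitely many $\mathrm{GL}_N$-conjugacy
classes. So it suffices to consider the pairs with $x\in W$, where $W$ is an
irreducible component of $\cO\cap E$ for one class $\cO$. For every $x\in W$,
\[
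T_xW\subset E\cap T_x\cO=E\cap[\gt{gl}_N,x].
\]
If $[x,y]=0$, then $\tr([a,x]y)=\tr(a[x,y])=0$ for all $a\in\gt{gl}_N$, so $y$ is
orthogonal to $T_xW$. Hence the elements of $E$ commuting with $x$ form a space of
dimension at most $\dim E-\dim T_xW\le\dim E-\dim W$. Letting $x$ vary in $W$ adds at
most $\dim W$.
\end{proof}

\section{Irreducibility of $\cgo$ for the orthogonal pairs}\label{so}

Now let $(\g,\g_0)=(\gt{so}_{n+m},\gt{so}_n\oplus\gt{so}_m)$, where we may assume that
$1\le n\le m$. Realise $\g$ by skew-symmetric matrices and $\g_0$ by the block diagonal
ones. Then $\g_1$ is identified with the space $M$ of $m\times n$ matrices, the
elements corresponding to $X,Y\in M$ being
\[
x=\begin{pmatrix}0&-X^t\\ X&0\end{pmatrix},\qquad
y=\begin{pmatrix}0&-Y^t\\ Y&0\end{pmatrix}.
\]
The form $\tr(xy)=-2\tr(X^tY)$ is non-degenerate on $\g_1$, and
\begin{equation}\label{char}
\det(\lambda I-x)=\lambda^{m-n}\det(\lambda^2I+X^tX).
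\end{equation}
The condition $[x,y]=0$ consists of an $m\times m$ block and an $n\times n$ block:
\begin{align}
XY^t&=YX^t, \label{big}\\
X^tY&=Y^tX. \label{small}
\end{align}
Let $\cN\subset M\times M$ be the variety defined by \eqref{big} alone.

\begin{lm}\label{cone}
{\sf (i)} If $\rk X=n$, then $(X,Y)\in\cN$ if and only if $Y=XS$ for a symmetric
$n\times n$ matrix $S$. This $S$ is unique.

{\sf (ii)} The variety $\cN$ is irreducible, of dimension $mn+\binom{n+1}{2}$.
\end{lm}

\begin{proof}
(i) Choose $L$ with $LX=I_n$. Multiplying \eqref{big} on the right by $L^t$ shows that
$Y=XS$ for some $S$, and necessarily $S=LY$. For $Y=XS$, equation \eqref{big} reads
$X(S^t-S)X^t=0$, which is equivalent to $S^t=S$.

(ii) Equation \eqref{big} says that the rows of the $m\times 2n$ matrix $(X\,|\,Y)$ are
pairwise orthogonal for the standard symplectic form on $\bbk^{2n}$. Equivalently, they
lie in a common Lagrangian subspace. The connected group $\mathrm{Sp}_{2n}$ is
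transitive on Lagrangian subspaces. Therefore $\cN$ is the image of the morphism
\[
M\times\mathrm{Sp}_{2n}\to M\times M,\qquad (X,g)\mapsto (X\,|\,0)\,g,
\]
and is irreducible. By (i), its non-empty open subset $\{\rk X=n\}$ has dimension
$mn+\binom{n+1}{2}$.
\end{proof}

\begin{thm}\label{main}
The commuting variety of $(\gt{so}_{n+m},\gt{so}_n\oplus\gt{so}_m)$, $1\le n\le m$, is
the closure of the image of the morphism
\[
\Phi\colon M\times\bbk^n\to M\times M,\qquad
\Phi(X,c)=\Bigl(X,\ X\sum_{i=0}^{n-1}c_i(X^tX)^i\Bigr).
\]
In particular, it is irreducible. Its dimension is $mn+n$.
\end{thm}

\begin{proof}
The pairs $\Phi(X,c)$ satisfy \eqref{big} and \eqref{small}. Conversely, let $Z$ be any
irreducible component of $\cgo$. The matrix $X^tY-Y^tX$ is skew-symmetric, so $\cgo$ is
cut out of the irreducible variety $\cN$ by $\binom n2$ equations. By Krull's theorem,
\[
\dim Z\ge mn+\binom{n+1}{2}-\binom n2=mn+n.
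\]
Let $\chi\colon Z\to\bbk^n$ send $(X,Y)$ to the non-leading coefficients of the
characteristic polynomial of $A=X^tX$. By \eqref{char} and Lemma~\ref{fibre}, applied to
$E=\g_1$, all fibres of $\chi$ have dimension at most $mn$. Hence $\dim Z=mn+n$ and
$\chi$ is dominant.

It follows that $A$ has $n$ distinct non-zero eigenvalues on a dense open subset of $Z$.
At a point of this subset $\rk X=n$, so $Y=XS$ with $S$ symmetric, and \eqref{small}
becomes $AS=SA$. Since the eigenvalues of $A$ are distinct, $S$ is a polynomial in $A$ of
degree less than $n$. Thus a dense subset of $Z$ lies in the image of $\Phi$.
\end{proof}

\section{Even nilpotent elements and the general criterion}\label{crit}

In this section $(\g,\g_0)$ is arbitrary. Let $G_0$ be the connected subgroup of the
adjoint group corresponding to $\g_0$. Let $\gt c\subset\g_1$ be a Cartan subspace, that
is, a maximal subspace of commuting semisimple elements, and put
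$\gt C_0=\overline{G_0(\gt c\times\gt c)}$. We write $\g_x$ and $\g_{i,x}$ for the
centralisers of $x$ in $\g$ and $\g_i$. We use three standard facts, valid for every
symmetric pair:
\begin{itemize}
\item the Jordan components of an element of $\g_1$ lie in $\g_1$, and $G_0$ is
transitive on Cartan subspaces \cite{KR};
\item every non-zero nilpotent $e\in\g_1$ belongs to an $\gt{sl}_2$-triple $(e,h,f)$
with $h\in\g_0$ and $f\in\g_1$ \cite{KR};
\item $\gt C_0$ is an irreducible component of $\cgo$ \cite[Section~3]{P94}.
\end{itemize}
A nilpotent $e\in\g_1$ is {\it even\/} if $\ad h$ has only even eigenvalues. It is
{\it $\sigma$-distinguished\/} if no non-zero semisimple element of $[\g,\g]$ lies in
$\g_{1,e}$.

The reduction to $\sigma$-distinguished elements below is Richardson's \cite{R79}, as
adapted in \cite{PY}, and the deformation of $e$ in the direction of $f$ comes from
\cite[Lemma~1.3]{PY}. The simplification is an explicit formula for deforming the second
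element. It replaces the sheets, the comparison of centraliser dimensions and the limits
in Grassmannians of \cite[Lemmas~1.1--1.3]{PY}.

\begin{lm}\label{curve}
Let $(e,h,f)$ be a triple as above, with $e$ even. For every $y\in\g_{1,e}$ there is a
polynomial curve $y(t)$ in $\g_1$ such that $y(0)=y$ and $[e+tf,y(t)]=0$.
\end{lm}

\begin{proof}
The space $\g_{1,e}$ is $\ad h$-stable, so by linearity we may assume that $y$ is a
highest weight vector, of weight $2d$ with $d\ge0$ an integer. Put $v_i=(\ad f)^iy$. Then
$v_{2j}\in\g_1$, $v_{2d+1}=0$, and $[e,v_{2j}]=a_jv_{2j-1}$ with
$a_j=2j(2d-2j+1)\ne0$ for $1\le j\le d$. Take
\[
y(t)=y+\sum_{j=1}^d\frac{(-t)^j}{a_1\cdots a_j}\,v_{2j}.
\]
In $[e+tf,y(t)]$, the two terms containing $v_{2j-1}$ cancel for each $j=1,\dots,d$.
\end{proof}

\begin{thm}
Assume that all $\sigma$-distinguished nilpotent elements of $\g_1$ are even, and that
$(\g_s,\g_{0,s})$ has an irreducible commuting variety whenever $s\in\g_1$ is semisimple
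and non-zero. Then $\cgo=\gt C_0$, so $\cgo$ is irreducible.
\end{thm}

\begin{proof}
Let $(x,y)\in\cgo$. Suppose first that $x$ or $y$ has a non-zero semisimple part $s$.
After conjugation $s\in\gt c$, so $\gt c$ is a Cartan subspace of $\g_{1,s}$. Both $x$
and $y$ commute with $s$. By hypothesis, $\gt C(\g_{1,s})$ coincides with its component
$\overline{(G_{0,s})^\circ(\gt c\times\gt c)}$. Hence $(x,y)\in\gt C_0$.

It remains to see that such pairs are dense in $\cgo\setminus\{(0,0)\}$. By symmetry, it
is enough to approximate $(e,y)$ with $e\ne0$ nilpotent. If $\g_{1,e}$ contains
non-nilpotent elements, they are dense in $\g_{1,e}$, and we move $y$. Otherwise $e$ is
$\sigma$-distinguished, hence even. We then use the curve $(e+tf,y(t))$ of
Lemma~\ref{curve}, whose first entry is semisimple and non-zero for $t\ne0$.
\end{proof}

\section{The large block and reducible commuting varieties}\label{red}

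For $(\g,\g_0)=(\gt{gl}_{n+m},\gt{gl}_n\oplus\gt{gl}_m)$, the analogue of \eqref{big}
defines a variety of complexes, which is reducible for $m>n$. The two ranks used below
are those of \cite[Proposition~4.4]{PY}. Viewing them as the ranks in a complex removes
the matrix calculations made there.

\begin{prop}
For $1\le n\le m$, the commuting variety of $(\gt{gl}_{n+m},\gt{gl}_n\oplus\gt{gl}_m)$
has no fewer than $2\min(n,m-n)+1$ irreducible components.
\end{prop}

\begin{proof}
For $x=\begin{pmatrix}0&X'\\X&0\end{pmatrix}$ and
$y=\begin{pmatrix}0&Y'\\Y&0\end{pmatrix}$ with $X,Y\in M$, put $P=(X\,|\,Y)$ and
$Q=\begin{pmatrix}Y'\\-X'\end{pmatrix}$. The $m\times m$ block of $[x,y]$ is $PQ$, so
$\rk P+\rk Q\le 2n$ on $\cgo$. By semicontinuity, a component through a point with
$(\rk P,\rk Q)=(q,2n-q)$ has these same ranks generically. Thus such points with
different $q$ never lie on a common component.

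Both ranks are additive under direct sums of commuting pairs. For $(n,m)=(1,1)$, the
choice $X=X'=1$, $y=0$ gives ranks $(1,1)$. For $(n,m)=(1,2)$, the choices
$(P,Q)=(I_2,0)$ and $(0,I_2)$ give commuting pairs with ranks $(2,0)$ and $(0,2)$. Add
$j$ copies of one of these two to $n-j$ copies of the first pair, and pad with zeros.
This realises the ranks $(n\pm j,n\mp j)$ for $0\le j\le\min(n,m-n)$.
\end{proof}

\section{Further remarks on the orthogonal pairs}\label{rem}

We return to the notation of Section~\ref{so}. The arguments of Sections~\ref{upper}
and~\ref{so} remain valid over any algebraically closed field of characteristic different
from $2$. In particular, the equality $T_x\cO=[\gt{gl}_N,x]$ still holds, because the
centraliser of $x$ in $\mathrm{GL}_N$ is open in its centraliser in $\gt{gl}_N$.

The proof also shows that the codimension of $\cgo$ in $\cN$ equals the number of
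equations in \eqref{small}. This can be combined with the following theorem of Hochster,
Jeffries, Pandey and Singh \cite[Theorem~1.2]{HJPS}: over any field, the quotient $R$ of
the polynomial ring in the entries of $X$ and $Y$ by the entries of $XY^t-YX^t$ is a
Cohen--Macaulay domain.

\begin{cl}
For $(\gt{so}_{n+m},\gt{so}_n\oplus\gt{so}_m)$, the entries of $[x,y]$ generate a prime
ideal of $\bbk[\g_1\times\g_1]$, and $\cgo$ is Cohen--Macaulay.
\end{cl}

\begin{proof}
The quotient $B$ by this ideal is obtained from $R=\bbk[\cN]$ by imposing $\binom n2$
homogeneous equations, and $\dim B=\dim R-\binom n2$. Hence $B$ is Cohen--Macaulay and
has no embedded primes. By Theorem~\ref{main}, it has one minimal prime. So $B$ is a
domain as soon as $\operatorname{Spec}B$ has one smooth point. Take $X$ such that $X^tX$
has $n$ distinct non-zero eigenvalues. The equations are bilinear, so the tangent space
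at $(X,0)$ is $M\times\{Y\mid (X,Y)\in\cgo\}$. By the last paragraph of the proof of
Theorem~\ref{main}, its dimension is $mn+n=\dim B$.
\end{proof}

For $m-n\le1$ this corollary is contained in \cite{P94}. For $n=1$ it is the classical
statement about the $2\times2$ minors of a generic $m\times 2$ matrix.

\end{document}
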